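\documentclass{siamltex}

\usepackage{amsmath, amssymb}

\newcommand\R{\mathbb R} \newcommand\C{\mathbb C}
\newcommand{\adj}{\operatorname{adj}}
\providecommand{\diag}{\operatorname{diag}}
\newcommand\be{\mathbf e} \newcommand\bu{\mathbf u}
\newcommand\bv{\mathbf v} \newcommand\bw{\mathbf w}
\newcommand\bx{\mathbf x} \newcommand\one{\mathbf 1}

\title{Tensor Rank, Hessians, and Common Eigenvectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The complex $n\times n\times n$ tensors of rank $n$ and multilinear rank
$(n,n,n)$ form a single orbit, which is not closed and so cannot be described
by equations alone. Allman, Jarvis, Rhodes, and Sumner showed that it is
described by the commutation relations together with the non-vanishing of a
Hessian determinant, a function generalizing Cayley's hyperdeterminant. Here we
give a short, self-contained proof of their theorem. Their reduction to a
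semi-canonical form, and its division into cases, are replaced by a count of
common eigenvectors. As an application, we use the same eigenvectors to obtain
inequalities that decide whether a real tensor in the orbit has real rank $n$.
\end{abstract}

\pagestyle{myheadings}
\thispagestyle{plain}
\markboth{TENSOR RANK, HESSIANS, AND COMMON EIGENVECTORS}{TENSOR RANK, HESSIANS, AND COMMON EIGENVECTORS}

\section{Introduction}

Whether an $n\times n$ matrix has rank $n$ is decided by one polynomial, its
determinant. For a three-dimensional array the corresponding question is
harder, in part because a limit of tensors of rank $n$ can have either smaller
or larger rank. The smallest format shows what a good answer looks like: A
complex $2\times2\times2$ tensor has rank $2$ and multilinear rank $(2,2,2)$
exactly when Cayley's hyperdeterminant $\Delta$ does not vanish on it
\cite{dSL}.

\smallskip

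Allman, Jarvis, Rhodes, and Sumner \cite[Theorem 4.1]{AJRS} extended this to
$n\times n\times n$ tensors for all $n\ge2$. Their criterion has two parts. The
equations are the commutation relations, which originate in work of Strassen
\cite{Strassen} and were developed for phylogenetics in \cite{AR03}. The role
of $\Delta$ is taken by the Hessian determinant of $h$, where $h$ is the
determinant of a general linear combination of the slices of the tensor. This
theorem underlies the semialgebraic description of the general Markov model in
\cite{ART}.

The commutation relations turn the slices into commuting matrices, and the
difficulty is to show that these can be diagonalized. The relation between
tensor rank and simultaneous diagonalizability is well understood (see, for
instance, \cite{Koiran,LM}), but it does not by itself supply this step. The
only earlier proof we know of is the original one, which rests on
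\cite[Proposition 3.3]{AJRS}. There the slices are simultaneously
triangularized, and two cases are considered, according to whether the square
matrix formed from their diagonals is singular. If it is not, three more changes
of basis produce a slice with distinct eigenvalues, diagonalize that slice, and
reach the unit tensor. One must check that an identity slice survives the first
of these, and that non-singularity survives the second. In the singular case,
another change of basis and a transformation law show that the Hessian
determinant vanishes.

\smallskip

Our contribution is a proof that needs none of this reduction. We take as many
independent common eigenvectors as there are, say $m\le n$, and record their
eigenvalues in a \emph{rectangular} $m\times n$ matrix $Z$. A vector in the
kernel of $Z$ is in the kernel of the Hessian of $h$, so $Z$ is injective. This
forces both $m=n$ and the invertibility of $Z$, which is all that the theorem
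requires. There is no triangularization, no choice of a slice with distinct
eigenvalues, and no division into cases. Apart from elementary linear algebra,
we use only the fundamental theorem of algebra.

Several ingredients are borrowed. The passage to commuting matrices is
Strassen's. From \cite{AJRS} we keep the use of a matrix of eigenvalues, and the
observation that a polynomial which is constant in some direction has a singular
Hessian. Lemma \ref{lem:common} is a textbook fact \cite[\S 1.3]{HJ}, and that
joint eigenvalues determine which members of a commuting family are singular
goes back to Frobenius \cite{Frobenius}. Everything needed for the theorem is
nevertheless proved below.

\medskip

We fix notation in \S \ref{sec:defs}, and treat the commutation relations and
common eigenvectors in \S \ref{sec:commute}. The theorem is stated and proved in
\S \ref{sec:main}. An application to real tensors, on which that proof does not
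depend, follows in \S \ref{sec:real}.

\section{Tensors, slices, and the orbit of the unit tensor}\label{sec:defs}

Let $n\ge2$, and let $P$ be a complex $n\times n\times n$ tensor. For
$i\in\{1,2,3\}$ and $\bx\in\C^n$, write $P*_i\bx$ for the matrix obtained by
contracting the $i$th index of $P$ with $\bx$. For example,
$(P*_3\bx)_{ab}=\sum_c P_{abc}x_c$. The \emph{$i$-slices} of $P$ are the
matrices $P*_i\be_j$, where the $\be_j$ are the standard basis vectors. Once
$P$ and $i$ are fixed, we abbreviate
$$A(\bx)=P*_i\bx.$$
The vector of all ones is $\one$, and $\diag(\bx)$ is the diagonal matrix with
diagonal $\bx$.

Let $\mathcal D(\C)$ be the orbit of the unit tensor
$\sum_a\be_a\otimes\be_a\otimes\be_a$ under $GL(n,\C)^3$, and let $V_n$ be its
closure. Thus $\mathcal D(\C)$ consists of the tensors
$\sum_{a=1}^n\mathbf g_1^a\otimes\mathbf g_2^a\otimes\mathbf g_3^a$, where
$\mathbf g_i^a$ is the $a$th row of a matrix $g_i\in GL(n,\C)$. Contracting the
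$i$th index of such a sum with $\bx$ gives $g_j^T\diag(g_i\bx)g_k$, where $j<k$
are the other two indices. Since a tensor is determined by its $i$-slices, for
any one choice of $i$ we have $P\in\mathcal D(\C)$ if, and only if, there are
invertible matrices $S,Z,T$ with
\begin{equation}\label{eq:orbit}
A(\bx)=S\diag(Z\bx)\,T\quad\text{for all }\bx.
\end{equation}
The real orbit $\mathcal D(\R)$ is defined and characterized in the same way,
with real matrices.

These orbits consist of the tensors of rank $n$, over the respective field,
whose multilinear rank is $(n,n,n)$. The last condition means that all three
maps $\bx\mapsto P*_i\bx$ are injective. Indeed, \eqref{eq:orbit} implies
injectivity. In turn, injectivity forces the $i$th factors in any decomposition
into rank-1 tensors to span, so there are at least $n$ summands, and the factors
form bases if there are exactly $n$.

\section{The commutation relations, and common eigenvectors}\label{sec:commute}

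We say $P$ satisfies the \emph{commutation relations in index $i$} if
\begin{equation}\label{eq:commute}
A(\be_j)\adj(A(\bv))A(\be_k)=A(\be_k)\adj(A(\bv))A(\be_j)
\end{equation}
for all $j,k$ and all $\bv\in\C^n$, where $\adj$ is the classical adjoint.

\smallskip

\begin{proposition}\label{prop:commute}
Every $P\in V_n$ satisfies the commutation relations in every index.
\end{proposition}

\begin{proof}
By continuity we may assume \eqref{eq:orbit} holds. The left side of
\eqref{eq:commute} is then
$$\det(ST)\,S\,\diag(Z\be_j)\adj(\diag(Z\bv))\diag(Z\be_k)\,T,$$
which is symmetric in $j$ and $k$ because diagonal matrices commute.
\end{proof}

\smallskip

A \emph{common eigenvector} of a family of matrices is a non-zero vector that is
an eigenvector of each of them. A subspace is \emph{invariant} if each of them
maps it into itself.

\smallskip

\begin{lemma}\label{lem:common}
In a family of commuting complex matrices, the kernel of any singular member
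contains a common eigenvector.
\end{lemma}

\begin{proof}
By commutativity the kernel is invariant. Within it, choose a non-zero invariant
subspace $W$ of least dimension. Each member of the family has a non-zero
eigenspace in $W$. This eigenspace is again invariant, so it is all of $W$. Thus
any non-zero vector of $W$ will do.
\end{proof}

\section{The Hessian, and the description of $\mathcal D(\C)$}\label{sec:main}

Following \cite{AJRS}, define
$$h_i(P;\bx)=\det(P*_i\bx),\qquad
f_i(P;\bx)=(-1)^{n-1}\det\left(\frac{\partial^2h_i(P;\bx)}
{\partial x_j\,\partial x_k}\right)_{j,k}.$$
The condition $f_i(P;\bx)\ne0$ means that this is not the zero polynomial in
$\bx$. For fixed $P$ and $i$ we write $h(\bx)=\det A(\bx)$ for $h_i(P;\bx)$, and
$H(\bx)$ for its Hessian matrix.

\smallskip

\begin{theorem}[Allman, Jarvis, Rhodes, and Sumner]\label{thm:main}
For a complex $n\times n\times n$ tensor $P$, with $n\ge2$, the following are
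equivalent:
\begin{romannum}
\item $P\in\mathcal D(\C)$.
\item For every $i\in\{1,2,3\}$, $P$ satisfies the commutation relations in
index $i$ and $f_i(P;\bx)\ne0$.
\item For some $i\in\{1,2,3\}$, $P$ satisfies the commutation relations in
index $i$ and $f_i(P;\bx)\ne0$.
\end{romannum}
\end{theorem}

\begin{proof}
Assume (i), and fix any $i$. The commutation relations hold by Proposition
\ref{prop:commute}. By \eqref{eq:orbit} we have $h(\bx)=c\prod_a(Z\bx)_a$ with
$c\ne0$. The Hessian of $y_1\cdots y_n$ at $\one$ is $\one\one^T-I$, so the
chain rule gives
\begin{equation}\label{eq:hess}
H(Z^{-1}\one)=c\,Z^T(\one\one^T-I)Z.
\end{equation}
This matrix is non-singular, since the eigenvalues of $\one\one^T-I$ are $n-1$
and $-1$. Thus (i) implies (ii), which plainly implies (iii).

\smallskip

Now assume (iii). Since $\det H$ is not the zero polynomial, neither is $h$.
Choose $\bv$ with $h(\bv)\ne0$, and set
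$$B(\bx)=A(\bv)^{-1}A(\bx).$$
Multiplying \eqref{eq:commute} on the left by $h(\bv)^{-1}A(\bv)^{-1}$ shows
that the $B(\be_j)$ commute, and hence so do all the $B(\bx)$. Let
$\bu_1,\dots,\bu_m$ be a maximal linearly independent set of common eigenvectors
of this family, so $m\le n$. Their eigenvalues depend linearly on $\bx$, so
there is an $m\times n$ matrix $Z$ with
\begin{equation}\label{eq:eigen}
B(\bx)\bu_a=(Z\bx)_a\,\bu_a,\qquad a=1,\dots,m.
\end{equation}

We claim $Z$ is injective. Suppose $Z\bw=\mathbf 0$. Then $B(\bw)$ annihilates
each $\bu_a$ and so, by maximality, every common eigenvector. Take any $\bx$
with $h(\bx)\ne0$. If $B(\bx+t\bw)$ were singular for some $t\in\C$, Lemma
\ref{lem:common} would give a common eigenvector $\bu$ with
$$\mathbf 0=B(\bx+t\bw)\bu=B(\bx)\bu,$$
although $B(\bx)$ is invertible. The polynomial $t\mapsto h(\bx+t\bw)$ therefore
has no complex root, and is constant. Thus the polynomial $\bw^T\nabla h$
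vanishes wherever $h$ does not, and so vanishes identically. Differentiating it
gives $H(\bx)\bw=\mathbf 0$ for all $\bx$. As $H(\bx)$ is invertible for some
$\bx$, we conclude that $\bw=\mathbf 0$.

An injective $m\times n$ matrix with $m\le n$ is square and invertible. The
matrix $U$ with columns $\bu_a$ is then also square and invertible, and
\eqref{eq:eigen} becomes
\begin{equation}\label{eq:decomp}
A(\bx)=A(\bv)\,U\diag(Z\bx)\,U^{-1}.
\end{equation}
This has the form \eqref{eq:orbit}, so (i) holds.
\end{proof}

\smallskip

Together with Proposition \ref{prop:commute}, the theorem separates the orbit
from the rest of its closure, as in \cite[Corollary 4.2]{AJRS}.

\begin{corollary}
For each $i\in\{1,2,3\}$,
$\ \mathcal D(\C)=\{P\in V_n \mid f_i(P;\bx)\ne0\}$.
\end{corollary}

\medskip

\noindent
\textit{Remark.} To see the count fail, let $N$ be a nilpotent Jordan block of
size $n$, and consider the tensor with slices $I,N,\dots,N^{n-1}$, called $K_n$
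in \cite{AJRS}. With $\bv=\be_1$ there is only one line of common eigenvectors,
so $m=1$ and $Z=(1,0,\dots,0)$. Accordingly, $h(\bx)=x_1^n$ is constant in the
direction of every vector in the kernel of $Z$.

\section{Application to real rank}\label{sec:real}

For $n=2,3$, the sign of one invariant decides whether a real tensor in
$\mathcal D(\C)$ lies in $\mathcal D(\R)$ \cite{AJRS,dSL}. For larger $n$, the
test in \cite{AJRS} asks instead whether $f_i$ factors into real linear forms.
Equation \eqref{eq:decomp} leads to a test by inequalities for every $n$. It is
an instance of Hermite's method of detecting real solutions with a trace form
(see \cite{PRS}), since the matrix $Z^TZ$ below has as its entries the traces of
the products $B(\be_j)B(\be_k)$.

\smallskip

\begin{proposition}
Let $P\in\mathcal D(\C)$ be real. Fix $i$, and any $\bv\in\R^n$ with
$h(\bv)\ne0$. Then $P\in\mathcal D(\R)$ if, and only if, the real symmetric
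matrix
$$M=\nabla h(\bv)\,\nabla h(\bv)^T-h(\bv)H(\bv)$$
is positive definite.
\end{proposition}

\begin{proof}
Construct $U$ and $Z$ as above, using this $\bv$. Since $B(\bv)=I$ we have
$Z\bv=\one$, and \eqref{eq:decomp} gives $h(\bx)=h(\bv)\prod_a(Z\bx)_a$. Hence
$\nabla h(\bv)=h(\bv)Z^T\one$, and by \eqref{eq:hess},
$$M=h(\bv)^2Z^TZ.$$
The rows of $Z$ are distinct, so every common eigenvector is a multiple of some
$\bu_a$. As the $B(\be_j)$ are real, complex conjugation permutes the lines
$\C\bu_a$ by an involution. If $\Pi=\Pi^T=\Pi^{-1}$ is its permutation matrix,
then $\overline Z=\Pi Z$, and so $M=h(\bv)^2\,\overline Z^{\,T}\Pi Z$. Thus $M$
is positive definite exactly when $\Pi$ is, that is, when $\Pi=I$.

If $\Pi=I$, then $Z$ is real, and each line $\C\bu_a$ is stable under
conjugation and so has a real generator. We may then take $U$ to be real, and
\eqref{eq:decomp} shows $P\in\mathcal D(\R)$. Conversely, if
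$P\in\mathcal D(\R)$, the real form of \eqref{eq:orbit} shows that each
$B(\be_j)$ is similar to a real diagonal matrix. Its eigenvalues form the $j$th
column of $Z$, so $Z$ is real and $\Pi=I$.
\end{proof}

\end{document}
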